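\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}
\newcommand{\cS}{\mathcal{S}}

\title{Streaming Property Testing of All Context-Free Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Visibly pushdown languages are known to have streaming property testers with small memory. We show that every context-free language has a streaming tester for the edit distance with memory $n^{o(1)}$.

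Our main result is a randomized one-pass algorithm that, for any fixed context-free language and any $c<1/2$, estimates the edit distance from a stream of $n$ letters to the language within additive error $n/(\log n)^c$. Its memory and its time per letter are $n^{O(\log\log\log n/\log\log n)}$. The algorithm also handles every suffix of the stream. The resulting tester is therefore tolerant, and it works on sliding windows.

We reduce the problem to matching an earlier block of the stream, of which only a sample is kept, against a later block. The matching is unknown, so it could overfit the sample. We prevent this by keeping short lists of candidate matchings, which we improve by iterative reweighting and evaluate by multilevel sampling.
\end{abstract}

\section{Introduction}

Context-free languages describe the syntax of programs, the structure of documents and the foldings of RNA. The edit distance from a word to such a language counts the errors in the word. It can be computed in cubic time when the whole word is in memory~\cite{AP72}.

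A streaming algorithm reads its input once and is charged for its memory. Exact recognition is expensive in this model. Well-parenthesized expressions need about $\sqrt n$ bits~\cite{MMN14}, and some very simple pushdown languages need $\Omega(n)$ bits~\cite{FMRS16}.

A property tester only has to separate the members of a language from the words that are $\eps$-far from it, and it is charged for the letters it queries. Under the Hamming distance, a constant number of queries suffices for regular languages, but some context-free languages need $\Omega(\sqrt n)$~\cite{AKNS01}. Parenthesis languages with two types need $\Omega(n^{2/5})$~\cite{JPR26,Str26}. Constant-query testers for all context-free languages are known for a much weaker distance, in which a whole factor can be moved at unit cost~\cite{FMR10}.

Streaming property testers~\cite{FKSV02} combine the two models. Fran\c{c}ois, Magniez, de Rougemont and Serre~\cite{FMRS16} proved that every visibly pushdown language has one with $O(\eps^{-4}\log^6 n)$ bits. Bathie and Starikovskaya~\cite{BS21} lowered this to $O(\eps^{-3}\log^5 n\log\log n)$. Both results depend on visibility: the input letters determine the stack height, so the algorithm knows which letters are matched and can sample matched pairs. For a general grammar, finding the matching is part of the problem. There are exponentially many candidates, and a wrong one can fit a small sample by accident. For general grammars, Saha~\cite{Sah17} obtained additive approximations of the edit distance with sublinear but polynomial memory, using several passes in the streaming setting. Ganardi, Hucke, Lohrey and Starikovskaya~\cite{GHLS19} asked whether context-free languages have sliding-window testers with even $o(n)$ memory, for the Hamming distance. We know of no published one-pass tester with sublinear memory that covers all context-free languages under the edit distance.

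In this paper we remove the visibility assumption. For \emph{every} context-free language, one pass and $n^{o(1)}$ bits suffice to estimate the edit distance to the language within $n/(\log n)^c$, for any $c<1/2$. This includes the Dyck edit distance and the RNA folding score. Estimating the distance is stronger than testing, since inputs with few errors are also accepted. The result does not supersede~\cite{FMRS16,BS21} on visibly pushdown languages. Their testers have polylogarithmic memory and one-sided error, and they handle the larger balanced-edit distance. Our bounds are asymptotic, and we prove no lower bound.

In Section~\ref{sec:exact}, we decompose derivations without any sampling. The basic object is a \emph{loop}, a derivation $X\Rightarrow^*\alpha X\beta$ compared with two intervals of the input. If an interval is cut into $k$ cells, then its distance to the language is determined, up to $O(k)$, by costs inside single cells and by loops between pairs of cells (\textbf{Lemma~\ref{lem:scheme}}). A loop can in turn be split along a cutting of its left interval (\textbf{Lemma~\ref{lem:split}}).

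In Section~\ref{sec:two}, we estimate the cost of loops between two blocks (\textbf{Theorem~\ref{thm:two}}). The earlier block is organized as a tree, and we want to keep few children of each node. Multilevel sampling achieves this, provided that each table entry is a minimum over few candidates (\textbf{Lemma~\ref{lem:task}}). We therefore keep only a short random list of ways to split a loop among the children, and we improve it in rounds. Any fixed split beats the list in only a few rounds (\textbf{Lemma~\ref{lem:wins}}). In those rounds, a proportional split is a good substitute wherever the optimal derivation is nearly straight. Elsewhere we use the table of the previous round, where all splits can be tried. A potential argument shows that far fewer rounds than tree levels are needed (\textbf{Lemma~\ref{lem:robust}}). This makes the sample subpolynomial.

Several of these ideas have precedents in the edit distance of two strings. Sampling one string hierarchically while reading all of the other is due to Andoni, Krauthgamer and Onak~\cite{AKO10}. Mao and Rubinstein~\cite{MR26} identified the overfitting problem and showed that an alignment is nearly straight at most scales. The almost-linear approximation scheme of OpenAI~\cite{OAI26} refines its tables in rounds with an online prediction rule, and bounds its work by counting calls that either descend the tree or lower the round. We borrow that outline. These algorithms assume random access to their input, and we use none of their theorems. Our reweighting rule is Clarkson's~\cite{Cla95}. Our estimator is a multilevel Monte Carlo estimator~\cite{Gil08}, of the kind used for nested expectations in~\cite{BJK20,SW23}.

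In Section~\ref{sec:general}, we run the two-block procedure at every scale and show that the errors of the scales only add up. This gives the main result, with memory $n^{O(\log\log\log n/\log\log n)}$ (\textbf{Theorem~\ref{thm:main}}).

\section{Definitions and Preliminaries}\label{sec:prelim}

Logarithms are in base $2$. We fix a nonempty context-free language $L$ and a constant $0<c<1/2$. Hidden constants may depend on both. The algorithm knows an upper bound $n$ on the length of the input $u$. We assume that $n$ is large, since otherwise $u$ can be stored.

\paragraph{Words and Intervals.}
An interval $I=(a,b]$ has integer endpoints $a\le b$ and length $|I|=b-a$. It selects the factor $u[I]=u(a+1)\cdots u(b)$. An empty interval keeps its position, and inclusion of intervals is defined through their endpoints. We write $I_1I_2$ for the union of two consecutive intervals. For two intervals, or two pairs of intervals, $\|s-s'\|$ is the sum of the distances between corresponding endpoints.

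\paragraph{Edit Distance.}
The distance $\dist(x,y)$ is the least number of insertions, deletions and substitutions that turn $x$ into $y$. All our arguments also hold when substitutions are forbidden. We use the triangle inequality, the bound $\dist(u[I],u[I'])\le\|I-I'\|$, and the identity
\begin{equation}\label{eq:align}
\dist(x,y_1y_2)=\min_{x=x_1x_2}\bigl(\dist(x_1,y_1)+\dist(x_2,y_2)\bigr).
\end{equation}
A word $x$ is \emph{$\eps$-far} from $L$ if $\dist(x,L)>\eps|x|$, and \emph{$\eps$-close} otherwise.

\paragraph{Grammars.}
If $L$ contains only the empty word, there is nothing to do. Otherwise fix a grammar in Chomsky normal form, with start symbol $X_0$, for the nonempty words of $L$. We may assume that every nonterminal $X$ generates a nonempty language $L_X$. Below, $\alpha,\beta,\omega$ are terminal words, possibly empty. We say that
\begin{itemize}
\item $X$ \emph{reaches} $Y$ if $X\Rightarrow^*\alpha Y\beta$ for some $\alpha,\beta$, and $X,Y$ are \emph{equivalent} if each reaches the other;
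\item $Y$ \emph{hangs on the left} of $X$ if $X\Rightarrow^*\alpha Y\beta X\omega$, and \emph{on the right} of $X$ if $X\Rightarrow^*\alpha X\beta Y\omega$, for some $\alpha,\beta,\omega$.
\end{itemize}
Choose a constant $\kappa$ such that each of these relations, when it holds, has a witness with at most $\kappa$ terminals, and each $L_X$ has a word of length at most $\kappa$.

\paragraph{Streaming Property Testers.}
We use the tolerant version of the notion in~\cite{FKSV02,FMRS16}. Ordinary testing is the case $\eps_1=0$.
\begin{definition}
A \emph{streaming $(\eps_1,\eps_2)$-tester} for $L$ is a randomized one-pass algorithm that accepts every word $\eps_1$-close to $L$, and rejects every word $\eps_2$-far from $L$, each with probability at least $2/3$.
\end{definition}

\paragraph{Blocks and Parameters.}
Put $\lambda=\lceil\log n\rceil$ and $\gamma=(1/2-c)/5$. The branching factor $M$, the number of rounds $2T$ and the slope bound $\Lambda$ are given by
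\[
M=\lceil\lambda^{\gamma}\rceil,\qquad T=\lceil\lambda^{1-\gamma}\rceil,\qquad q=1+\lceil2/\gamma\rceil,\qquad \Lambda=M^{q-1}\ge\lambda^2 .
\]
The analysis also uses $\delta=\lambda^{\gamma-1/2}$ and $\eta=\lambda^{-1-c}=\lambda^{5\gamma-3/2}$. For $h\ge0$ let
\[
g_h=M^h,\qquad B_h=\lambda^4g_h,\qquad W_h=B_{h+q}.
\]
An interval is \emph{$h$-aligned} if its endpoints are multiples of $g_h$. The \emph{blocks of level $h$} are the intervals $(iB_h,(i+1)B_h]$, the last one being truncated at the end of the input. The \emph{level} $h(I)$ of an arbitrary interval is the least $h\ge0$ with $|I|\le B_h$. It is at most $H=\lceil\log n/\log M\rceil=O(\lambda/\log\lambda)$, and $H\le\lambda$.

We write $\cS$ for any quantity of the form
\[
2^{O(\lambda\log\log\lambda/\log\lambda)}=n^{O(\log\log\log n/\log\log n)}.
\]
This class is closed under products. It bounds $\lambda^{O(T)}$, $2^{O(M\log\lambda)}$ and $(O(\log\lambda))^H$.

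\section{Exact Decompositions}\label{sec:exact}

This section is deterministic. It expresses the distance to $L$ through costs of smaller pieces of the input.

\subsection{Notations and Elementary Bounds}

For a nonterminal $X$ define
\begin{align*}
F_X(I)&=\dist(u[I],L_X),\\
C_X(I,J)&=\min\{\dist(u[I],\alpha)+\dist(u[J],\beta):X\Rightarrow^*\alpha X\beta\}.
\end{align*}
We call $C_X$ a \emph{loop cost}. The trivial derivation is allowed, so $C_X(I,J)\le|I|+|J|$. Put $\Left_X(I)=C_X(I,\emptyset)$ and $\Right_X(J)=C_X(\emptyset,J)$. The functions $F_X$, $\Left_X$ and $\Right_X$ are the \emph{local costs}, and $Z$ denotes any of them.

All these costs are $1$-Lipschitz for $\|\cdot\|$. Nesting one loop in another gives
\begin{equation}\label{eq:nest}
C_X(I_1I_2,J_2J_1)\le C_X(I_1,J_1)+C_X(I_2,J_2).
\end{equation}
Composing derivations in the same way gives the following rules.

\begin{fact}\label{fact:rules}
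For every input:
\begin{enumerate}
\item[(R1)] $Z(I)\le Z(I')+|I|-|I'|$ if $I'\subseteq I$;
\item[(R2)] $F_X(I_1I_2)\le F_Y(I_1)+F_{Y'}(I_2)$ if $X\to YY'$ is a production;
\item[(R3)] $F_X(IKJ)\le C_X(I,J)+F_X(K)$;
\item[(R4)] $F_X(I)\le F_Y(I)+\kappa$ if $X$ reaches $Y$;
\item[(R5)] $Z(I_1I_2)\le Z(I_1)+Z(I_2)$ if $Z$ is $\Left_X$ or $\Right_X$;
\item[(R6)] $\Left_X(I)\le F_Y(I)+\kappa$ if $Y$ hangs on the left of $X$, and symmetrically for $\Right_X$.
\end{enumerate}
\end{fact}

\subsection{Decomposition Analysis}

Let a nonempty interval $I$ be cut into $k$ consecutive nonempty \emph{cells}. A subinterval is \emph{long} if a boundary between two cells lies strictly between its endpoints. Any other subinterval is contained in a cell, and the first such cell is its \emph{home}.

\begin{definition}
A \emph{split} of $(I,J)$ selects some of the cells, and assigns to each selected cell $r$ a \emph{part} $s_r=(I_r,J_r)$. The interval $I_r$ is contained in cell $r$. The intervals $J_r$, in decreasing order of $r$, are consecutive and have union $J$. The \emph{gaps} are the nonempty pieces of $I$ before, between and after the intervals $I_r$.
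\end{definition}

By~\eqref{eq:nest}, every split satisfies
\begin{equation}\label{eq:splitsound}
C_X(I,J)\le\sum_r C_X(s_r)+\sum_{\text{gaps }K}\Left_X(K).
\end{equation}

\begin{lemma}[Splitting lemma]\label{lem:split}
For some split, the right side of~\eqref{eq:splitsound} is at most $C_X(I,J)+O(k)$.
\end{lemma}

\begin{proof}
Take an optimal derivation $X\Rightarrow^*\alpha X\beta$, and follow its parse tree from the root to the leaf $X$. Each \emph{step} of this path has a subtree hanging on the left or on the right. By~\eqref{eq:align}, we can cut $I$ among the left steps and $J$ among the right steps so that $C_X(I,J)$ is the sum of the costs of the steps. Here the cost of a step is the distance between its factor of $u$ and the yield of its subtree. If there is no left step, add for each letter of $u[I]$ an idle left step that deletes it at cost $1$. Do the same for $J$.

The steps consume $I$ from left to right and $J$ from right to left. All nonterminals on the path are equivalent to $X$. Hence a run of consecutive steps that consumes $I'$ and $J'$ at cost $x$ can be completed to a loop at $X$, and
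\begin{equation}\label{eq:run}
C_X(I',J')\le x+2\kappa.
\end{equation}

Associate with a left step the interval it consumes, and with a right step the empty interval at the current position in $I$. The steps whose intervals have a given home form a run, which defines the part of that cell. The remaining steps are left steps with long intervals, and their maximal runs define the gaps. There are at most $2k+1$ runs, so~\eqref{eq:run} proves the lemma.
\end{proof}

\begin{definition}
An \emph{atom} is either a local cost of an interval contained in a cell, or a loop cost $C_X(I',J')$ with $I'$ contained in a cell and $J'$ in a later cell. A \emph{scheme} for $Z(I)$ is a sequence of applications of (R1)--(R6) that bounds $Z(I)$ by a constant plus a sum of atoms. This bound is the \emph{value} of the scheme.
\end{definition}

The intervals occurring in the atoms of a scheme are disjoint subintervals of $I$.

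\begin{lemma}[Decomposition lemma]\label{lem:scheme}
There is a scheme for $Z(I)$ with $O(k)$ rule applications and value at most $Z(I)+O(k)$.
\end{lemma}

\begin{proof}
For $k=1$ the cost $Z(I)$ is an atom, so let $k\ge2$.

First let $Z=F_X$. Take a parse tree of a closest word of $L_X$, and use~\eqref{eq:align} to cut $I$ optimally among its letters. Each node $\nu$, with nonterminal $Y$, then has an interval $I_\nu$ and a cost $x_\nu\ge F_Y(I_\nu)$. The cost of a binary node is the sum of the costs of its children. Call $\nu$ long if $I_\nu$ is long. If $\nu$ is not long, then $F_Y(I_\nu)$ is an atom.

The long nodes form a subtree that contains the root and has fewer than $k$ leaves. So $O(k)$ long nodes have zero or two long children, and the other long nodes form $O(k)$ downward paths. We build the scheme from the root down.

At a long node that produces a terminal, we have $x_\nu\ge|I_\nu|-1$. We apply (R1) with an empty subinterval, and obtain a bound at most $x_\nu+\kappa+1$.

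At a binary node with zero or two long children, we apply (R2). We also apply (R2) at a node whose only long child has an inequivalent nonterminal. The latter happens $O(1)$ times on each path.

Cut what remains of the paths greedily into stretches, so that in each stretch the intervals hanging on the left have one home and those hanging on the right have one home. The intervals hanging on one side of one path are consecutive. Their unions, over all paths and sides, are $O(k)$ disjoint intervals. Hence the home changes $O(k)$ times in total, and there are $O(k)$ stretches. A stretch leads from a node $\nu$ to a long node $\nu'$ below it, with equivalent nonterminals $Y$ and $Y'$. Write $I_\nu=I'I_{\nu'}J'$. Rules (R3) and (R4) give
\[
F_Y(I_\nu)\le C_Y(I',J')+F_{Y'}(I_{\nu'})+\kappa .
\]
The term $C_Y(I',J')$ is an atom, because $I_{\nu'}$ is long. It is at most $x_\nu-x_{\nu'}+\kappa$, because $Y'$ reaches $Y$.

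We have used $O(k)$ rules, each losing $O(1)$ against the cost of the parse tree. This proves the case $Z=F_X$.

Now let $Z=\Left_X$, and use the steps from the proof of Lemma~\ref{lem:split} with $J$ empty. By (R5), cut $I$ into the intervals $I_r$ of the parts and the intervals of the fewer than $k$ long steps. Each $\Left_X(I_r)$ is an atom, and it is bounded by~\eqref{eq:run}. A long step, with interval $K$, has a subtree whose root $Y$ hangs on the left of $X$, and its cost is at least $F_Y(K)$. Apply (R6), and then the first case to $F_Y(K)$. The numbers of cells met by these intervals $K$ sum to at most $2k$, so the total loss and the number of rules are $O(k)$. The case $Z=\Right_X$ is symmetric.
\end{proof}

\section{The Special Case of Two Blocks}\label{sec:two}

Fix a nonterminal $X$, which we drop from the notation, and two blocks $U$ and $U'$ of level $h_0$, with $U$ before $U'$. We estimate the loop costs $C(I,J)$ for $I\subseteq U$ and $J\subseteq U'$. The procedure that does so is called a \emph{session}.

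A session is given nonnegative integer estimates $\widehat{\Left}(K)$ and $\widehat{\Right}(K)$ for the subintervals $K$ of $U$ and of $U'$. They do not depend on its coins. It may request the estimates for $K=(a,b]$ at a known \emph{due time}, which is at most $b+|K|$ and at most the end of $U$ or $U'$, whichever contains $K$. An estimate of a local cost is \emph{accurate} if
\begin{equation}\label{eq:accurate}
Z(K)\le\widehat Z(K)\le Z(K)+\eta\,h(K)\,|K| .
\end{equation}

\begin{theorem}\label{thm:two}
There is a session that uses memory $\cS$, and time $\cS$ and at most $\cS$ requests per letter. At the end of $U'$, it outputs a nonnegative integer $\widehat C(I,J)$ for all $h_0$-aligned $I\subseteq U$ and $J\subseteq U'$. If all given estimates are accurate, then with probability at least $1-n^{-10}$ all outputs satisfy
\[
C(I,J)\le\widehat C(I,J)\le C(I,J)+\eta\,(h_0+\tfrac12)(|I|+|J|)+O(\lambda g_{h_0}).
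\]
\end{theorem}

\subsection{States and Tables}

The blocks of level at most $h_0$ inside $U$ are the \emph{nodes} of a complete $M$-ary tree with root $U$. A \emph{state} of a node $v$ of level $h$ is a pair $s=(I,J)$ of $h$-aligned intervals with $I\subseteq v$, $J\subseteq U'$ and $|J|\le W_h$. A state always comes with its node. Its size is $|s|=|I|+|J|\le2W_h$. It is \emph{steep} if $|J|\ge\Lambda|I|$.

Let $s$ be a state of level $h\ge1$ that is not steep. The children of $v$ cut $I$ into at most $M$ cells. From now on, a split of $s$ means a split whose intervals are all $(h-1)$-aligned. Its parts are states of distinct children of $v$, since $|J|<\Lambda B_h=W_{h-1}$. Each endpoint has $\lambda^{O(1)}$ possible values, so $s$ has $2^{O(M\log\lambda)}$ splits.

The \emph{straight split} selects every cell and takes the whole cell as $I_r$. It cuts $J$ in proportion to the lengths of the cells, with cut points rounded down to multiples of $g_{h-1}$.

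For each round $j=1,\dots,2T$, every node has a table $V_j$ indexed by its states, and an approximation $\widetilde V_j$ of this table. For a split $a$ of $s$ with parts $s_r$, put
\[
Q_j(s,a)=\sum_r V_j(s_r)+\sum_{\text{gaps }K}\widehat{\Left}(K).
\]
Define $\widetilde Q_j(s,a)$ in the same way from $\widetilde V_j$. Algorithm~\ref{alg:tables} defines the tables at all nodes. The session computes only a small fraction of the tables $\widetilde V_j$, and it never computes $V_j$ above level $0$.

\begin{algo}[Tables of a session]\label{alg:tables}
At a node of level $0$, set $V_j=\widetilde V_j=C$. At a node $v$ of positive level, give weight $1$ to every split of every non-steep state. Then do the following for $j=1,\dots,2T$.
\begin{enumerate}
\item For each non-steep state $s$, draw a list $D_j(s)$ of $20T\lambda$ independent splits, with probabilities proportional to their weights.
\item For each state $s=(I,J)$, let $O_j(s)$ be the least of the following \emph{options}:
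\begin{enumerate}
\item[(a)] $|I|+|J|$, and $|I|+\widehat{\Right}(J)$;
\item[(b)] if $s$ is not steep, $Q_j(s,a)$ for the straight split $a$ and for each $a\in D_j(s)$;
\item[(c)] if $s$ is not steep and $j\ge2$, the minimum of $\widetilde Q_{j-1}(s,a)$ over all splits $a$.
\end{enumerate}
\item Set $V_j(s)=\min_{s'}\bigl(O_j(s')+\|s-s'\|\bigr)$, where $s'$ ranges over the states of $v$.
\item Let $\widetilde V_j$ be the table of nonnegative integers produced, with fresh coins, by the \emph{task} $(v,j)$ of Lemma~\ref{lem:task}.
\item A split $a$ of $s$ \emph{wins} round $j$ if $\widetilde Q_j(s,a)<\widetilde Q_j(s,a')$ for all $a'\in D_j(s)$. Double the weight of each winner.
\end{enumerate}
The output is $\widehat C(s)=\min_j\widetilde V_j(s)$ for the states $s$ of the root.
\end{algo}

Whatever the coins are, $V_j$ is integer-valued and $1$-Lipschitz, and $0\le V_j(s)\le|s|\le2W_h$ at level $h$. In step 3, only the $\lambda^{O(1)}$ states $s'$ with $\|s-s'\|\le2W_h$ therefore matter. It follows that each entry $V_j(s)$ of positive level is a minimum of at most $\Phi=\lambda^{O(1)}$ \emph{forms}
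\begin{equation}\label{eq:form}
\text{constant}+\sum_r V_j(s_r),
\end{equation}
where each child contributes at most one state $s_r$. The forms of round $j$ at $v$ are determined by the given estimates, by the lists drawn at $v$ up to round $j$, and by the tables $\widetilde V_{j'}$ of the children of $v$ with $j'<j$.

\subsection{Random Sketches}

We use the Marcinkiewicz--Zygmund inequality in the following form~\cite{Rio09}. For $p\ge2$ and independent centered random variables $Y_i$,
\begin{equation}\label{eq:MZ}
\Bigl\|\sum_iY_i\Bigr\|_p^2\le p\sum_i\|Y_i\|_p^2,\qquad\text{where }\|Y\|_p=(\mathbb E|Y|^p)^{1/p}.
\end{equation}

\begin{lemma}[Sampling lemma]\label{lem:task}
Let $v$ have level $h$, and fix the forms of round $j$ in the subtree of $v$. There is a randomized procedure, the task $(v,j)$, that outputs a table $\widetilde V_j$ of nonnegative integers such that each state $s$ of $v$ satisfies
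\begin{equation}\label{eq:tilde}
V_j(s)\le\widetilde V_j(s)\le V_j(s)+g_h
\end{equation}
with probability at least $1-n^{-20}$. The task consists of recursive calls at nodes below or equal to $v$, chosen by its coins alone. It makes at most $\lambda^{O(1)}\rho^d$ calls within depth $d$ of $v$, where $\rho=O(\log\lambda)$.
\end{lemma}

\begin{proof}
Write $V=V_j$ and $p=\max(2,\lceil\log\Phi\rceil)=O(\log\lambda)$. Let $A$ be a large integer constant. For $i\ge0$, we define a call that returns a random table $E_i$ at a given node. We set $E_0=0$. At level $0$ we set $E_i=C$ for $i\ge1$.

At a node of positive level and for $i\ge1$, proceed as follows. For each $k=1,\dots,i+1$, draw $N_k=Ap\,5^{i+1-k}$ children independently and uniformly. For each draw, make fresh calls for $E_k$ and $E_{k-1}$ at the drawn child. In each form~\eqref{eq:form}, replace the sum by
\begin{equation}\label{eq:mlmc}
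\sum_{k=1}^{i+1}\frac{M}{N_k}\sum_{\text{the $N_k$ draws }r}\bigl(E_k(s_r)-E_{k-1}(s_r)\bigr).
\end{equation}
A child that is absent from the form contributes $0$. Let $E_i(s)$ be the minimum of the resulting values over the forms of $s$.

We claim that every state of every level $h'$ satisfies
\begin{equation}\label{eq:moment}
\|E_i(s)-V(s)\|_p\le2^{1-i}W_{h'} .
\end{equation}
This is clear if $i=0$ or $h'=0$. Otherwise use induction on $h'$, and put $w=2^{-i}W_{h'}$. Recall that $W_{h'}=MW_{h'-1}$.

The expectation of~\eqref{eq:mlmc} telescopes to $\sum_r\mathbb E[E_{i+1}(s_r)]$. By induction, this is within $w$ of $\sum_rV(s_r)$.

Also by induction, each variable $M(E_k(s_r)-E_{k-1}(s_r))$ has $p$-norm at most $6\cdot2^{-k}W_{h'}$. Centering at most doubles this norm. By~\eqref{eq:MZ}, the deviation of~\eqref{eq:mlmc} from its expectation has $p$-norm at most
\[
\sum_{k=1}^{i+1}\sqrt{p/N_k}\cdot12\cdot2^{-k}W_{h'}
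=\frac{6w}{\sqrt A}\sum_{k=1}^{i+1}\Bigl(\frac2{\sqrt5}\Bigr)^{i+1-k}\le\frac w2,
\]
if $A$ is large enough. The largest absolute deviation among at most $\Phi$ forms thus has $p$-norm at most $\Phi^{1/p}w/2\le w$. Adding the bias $w$ gives~\eqref{eq:moment}.

A call for $E_i$ generates at most $\rho^d8^i$ calls within depth $d$, where $\rho=50Ap$. This follows by induction on $d$, since
\[
1+\sum_{k=1}^{i+1}2N_k\,\rho^{d-1}8^k\le1+2Ap\,\rho^{d-1}8^{i+1}\cdot\tfrac83\le\rho^d8^i .
\]

Since $W_h/g_h=\lambda^{O(1)}$, some $i=O(\log\lambda)$ makes the bound~\eqref{eq:moment} at $v$ at most $g_h/8$. By Markov's inequality, $|E_i(s)-V(s)|\le g_h/2$ with probability at least $3/4$. The entrywise median of $O(\lambda)$ independent calls has this accuracy with probability at least $1-n^{-20}$. The task adds $g_h/2$ to the median, rounds up, and replaces negative values by $0$. As $V(s)$ is a nonnegative integer, this gives~\eqref{eq:tilde}.
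\end{proof}

The forms of round $j$ depend only on tasks of earlier rounds. They are therefore independent of the coins of the task $(v,j)$, and Lemma~\ref{lem:task} applies conditionally on them.

\begin{lemma}[Reweighting lemma]\label{lem:wins}
There is $m=O(M\log\lambda)$ with the following property. For each non-steep state $s$ of positive level, with probability at least $1-2Tn^{-20}$, no split of $s$ wins more than $m$ rounds.
\end{lemma}

\begin{proof}
Condition on the coins of all tasks and lists belonging to nodes strictly below the node of $s$. This fixes all the functions $\widetilde Q_j(s,\cdot)$. Consider round $j$, and condition also on the earlier lists of $s$, which fixes the weights.

Sort the splits by increasing $\widetilde Q_j(s,\cdot)$. Take the shortest initial segment that holds at least a $1/T$ fraction of the weight. The list $D_j(s)$ misses this segment with probability at most $(1-1/T)^{20T\lambda}\le n^{-20}$. If the list meets it, then all winners come before its last element, so they hold less than a $1/T$ fraction of the weight.

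If this happens in all $2T$ rounds, the total weight grows by a factor at most $(1+1/T)^{2T}<8$. A split that wins $t$ rounds has weight $2^t$. Hence $t$ is at most $3$ plus the logarithm of the number of splits.
\end{proof}

Call the session \emph{successful} if~\eqref{eq:tilde} holds for all states and rounds, and no split of any state wins more than $m$ rounds. There are at most $n^5$ pairs of a state and a round. So the session is successful with probability at least $1-n^{-10}$, whatever the given estimates are. In a successful session, every split of a state of level $h$ satisfies
\begin{equation}\label{eq:Qtilde}
Q_j(s,a)\le\widetilde Q_j(s,a)\le Q_j(s,a)+g_h .
\end{equation}

\subsection{Accuracy of the Tables}

For each non-steep state $s$ of level $h\ge1$, take the split given by Lemma~\ref{lem:split} and round its endpoints down to multiples of $g_{h-1}$. This gives a split $a^*(s)$, which depends only on the input. Since costs are Lipschitz, its parts and gaps satisfy
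\begin{equation}\label{eq:star}
\sum_rC(s_r)+\sum_K\Left(K)\le C(s)+O(g_h).
\end{equation}

Define the potential of $s=(I,J)$ by $\Psi(s)=\sqrt{|I|\cdot|s|}$. By the Cauchy--Schwarz inequality, $\sum_r\Psi(s_r)\le\Psi(s)$. Call $s$ \emph{flat} if the parts of $a^*(s)$ satisfy $\sum_r\Psi(s_r)\ge(1-\delta^2)\Psi(s)$, and \emph{bent} otherwise.

\begin{lemma}\label{lem:flat}
If $s$ is flat and has level $h$, then its straight split $a_0$ satisfies, for every $j$,
\[
Q_j(s,a_0)\le Q_j(s,a^*(s))+9M\delta|s|+2g_h .
\]
\end{lemma}

\begin{proof}
For a cell $r$ that $a^*(s)$ does not select, let $s_r$ be a pair of empty intervals, one at an endpoint of the cell and one at the corresponding cut point of $J$. Then $V_j(s_r)=0$. For every cell put $x_r=|I_r|/|I|$ and $y_r=|s_r|/|s|$, and let $z_r\ge x_r$ be the length of the cell divided by $|I|$.

We have $\sum x_r\le1$, $\sum y_r\le1$ and $\sum z_r=1$. Flatness says that $\sum\sqrt{x_ry_r}\ge1-\delta^2$, so $\sum(\sqrt{x_r}-\sqrt{y_r})^2\le2\delta^2$. Two applications of Cauchy--Schwarz give
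\[
\sum_r|x_r-y_r|\le3\delta,\qquad \sum_r(z_r-x_r)\le1-(1-\delta^2)^2\le\delta .
\]
Since $|J_r|=x_r|J|+(y_r-x_r)|s|$, it follows that $\sum_r\bigl||J_r|-z_r|J|\bigr|\le4\delta|s|$.

Each cut point of $J$ in $a_0$ is thus within $4\delta|s|+g_{h-1}$ of the corresponding cut point in $a^*(s)$. The endpoints in $I$ move by at most $\delta|I|$ in total. So the distances between corresponding parts sum to at most
\[
\delta|I|+2M(4\delta|s|+g_{h-1})\le9M\delta|s|+2g_h .
\]
The lemma follows because $V_j$ is $1$-Lipschitz, $a_0$ has no gaps, and the estimates for the gaps of $a^*(s)$ are nonnegative.
\end{proof}

\begin{lemma}[Accuracy lemma]\label{lem:robust}
If the given estimates are accurate and the session is successful, then its outputs satisfy the bounds of Theorem~\ref{thm:two}.
\end{lemma}

\begin{proof}
\emph{Lower bound.} We show by induction on the level that $V_j\ge C$, and hence $\widetilde V_j\ge C$. The options (a) are at least $C(s)$, because $C(I,J)\le|I|+\Right(J)$ and $C(I,J)\le|I|+|J|$. The options (b) and (c) are at least $C(s)$ by~\eqref{eq:splitsound} and induction. Step 3 preserves the bound because $C$ is $1$-Lipschitz.

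\emph{The comparison tree.} For the upper bound, fix a root state $s_0$. We build a tree of states, each with an integer \emph{lag}, starting from $s_0$ with lag $0$. A state is a leaf if it has level $0$, is steep, or has lag $T$. Otherwise it is an \emph{inner} state, and its children are the parts of $a^*(s)$. The children inherit the lag of $s$ if $s$ is flat, and have lag larger by one if $s$ is bent. This tree depends only on the input, and it contains at most one state of each node.

For $T<j\le2T$ and a state $s$ of the tree with lag $k$, put
\[
e_j(s)=V_{j-k}(s)-C(s).
\]
We bound the average of $e_j(s_0)$ over these $T$ values of $j$.

\emph{Inner states.} Let $s$ be an inner state with level $h$ and lag $k<T$. Write $a^*=a^*(s)$ and $i=j-k\ge2$. We have $V_i(s)\le O_i(s)$, and there are three cases.
\begin{itemize}
\item If $s$ is bent, then option (c) and~\eqref{eq:Qtilde} give $V_i(s)\le Q_{i-1}(s,a^*)+g_h$.
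\item If $s$ is flat and $a^*$ does not win round $i$, then some $a\in D_i(s)$ has $\widetilde Q_i(s,a)\le\widetilde Q_i(s,a^*)$. Option (b) and~\eqref{eq:Qtilde} give $V_i(s)\le Q_i(s,a^*)+g_h$.
\item If $s$ is flat and $a^*$ wins round $i$, then option (b) and Lemma~\ref{lem:flat} give $V_i(s)\le Q_i(s,a^*)+9M\delta|s|+2g_h$.
\end{itemize}
In each case, the round on the right side is $j$ minus the lag of the children. The third case occurs for at most $m$ values of $j$. Let $\bar e(s)$ be the average of $e_j(s)$ over $j$. Using~\eqref{eq:star} and~\eqref{eq:accurate}, we get
\begin{equation}\label{eq:inner}
\bar e(s)\le\sum_r\bar e(s_r)+\sum_{\text{gaps }K}\eta\,h(K)|K|+\theta|s|+O(g_h),
\end{equation}
where
\[
\theta=\frac{9M\delta m}{T}=O(\lambda^{4\gamma-3/2}\log\lambda)=o(\eta).
\]

\emph{Leaves.} A leaf of level $0$ has $\bar e(s)=0$. For any other leaf $s=(I,J)$, option (a) and the bound $\Right(J)\le C(s)+|I|$ give
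\begin{equation}\label{eq:leaf}
\bar e(s)\le2|I|+\eta\,h(J)|J| .
\end{equation}
If the leaf is steep, then $2|I|\le2|s|/\Lambda$.

For the leaves of lag $T$ we use the potential. By the definition of the lag, the quantity $(1-\delta^2)^{-\mathrm{lag}(s)}\Psi(s)$ at an inner state is at least its sum over the children. Also $|I|\le\Psi(s)$. So the terms $2|I|$ of these leaves sum to at most
\[
2(1-\delta^2)^T\Psi(s_0)\le4B_{h_0}\exp(-\lambda^\gamma)=O(g_{h_0}).
\]

\emph{Summation.} Add~\eqref{eq:inner} and~\eqref{eq:leaf} over the tree. There are at most $B_{h_0}/B_h=g_{h_0}/g_h$ states of level $h$, so the terms $O(g_h)$ sum to $O(\lambda g_{h_0})$.

The remaining terms are proportional to lengths, and we charge them to the letters of $s_0$. A letter belongs to a chain of states from the root down to some level $h$, where it lies either in a leaf or in a gap of an inner state. It is charged $\theta$ at most $h_0-h+1$ times, and $2/\Lambda$ at most once. It is also charged $\eta\,h(K)$ at most once, where $K$ is a gap or the right interval of a leaf. Such a $K$ has length at most $W_h$ and at most $B_{h_0}$, so $h(K)\le\min(h+q,h_0)$. Since $\theta\le\eta$, the total charge of the letter is at most
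\[
\theta(h_0-h+1)+\eta\min(h+q,h_0)+\frac2\Lambda
\le\eta h_0+(q+1)\theta+\frac2\Lambda\le\eta\,(h_0+\tfrac12).
\]
Hence $\bar e(s_0)\le\eta(h_0+\frac12)|s_0|+O(\lambda g_{h_0})$. Some round $j$ has $e_j(s_0)\le\bar e(s_0)$, and $\widehat C(s_0)\le V_j(s_0)+g_{h_0}$ by~\eqref{eq:tilde}.
\end{proof}

\subsection{Running a Session on the Stream}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Accuracy follows from Lemma~\ref{lem:robust}. It remains to compute the outputs within the stated resources.

\emph{The needed calls.} The outputs need the tasks $(U,j)$ for $j\le2T$. When a task of round $j$ makes a call at a node $w$ of positive level, it needs the forms of round $j$ at $w$. These need the tasks $(w',j')$ for the children $w'$ of $w$ and the rounds $j'<j$. No other tasks are needed.

Let $\tau(h,j)$ be the largest total number of calls caused in this way by one task of level $h$ and round at most $j$. Set $\tau(-1,j)=\tau(h,0)=0$. Lemma~\ref{lem:task} gives
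\[
\tau(h,j)\le\sum_{d=0}^{h}\lambda^{O(1)}\rho^d\bigl(1+2TM\,\tau(h-d-1,j-1)\bigr).
\]
By induction on $j$, we get $\tau(h,j)\le\rho^h\lambda^{O(j)}$. The session therefore makes at most $2T\rho^H\lambda^{O(T)}\le\cS$ calls. They are determined by the coins of the tasks alone, so we draw and store them before $U$ begins. We say that a node is \emph{kept} if a call is made at it.

\emph{Reading $U$.} For each kept node of level $0$, store its letters. For each kept node of level $h\ge1$, store $\widehat{\Left}(K)$ for its $\lambda^{O(1)}$ subintervals $K$ that are $(h-1)$-aligned. The session uses nothing else about $U$.

\emph{Reading $U'$.} Keep the last $5W_0$ letters. Consider a kept node of level $h$ and one of its states $s=(I,J)$, where $J$ ends at position $b$. We process it in two stages.
\begin{enumerate}
\item If $h\ge1$, then at time $b+W_h$ draw the lists $D_j(s)$ and build the options of $s$ for all needed rounds. An option of type (b) is stored as its split. This stage uses $\widehat{\Right}(J)$, which is due by then. It also uses entries of the children whose right intervals lie in $J$, which are ready by time $b+4W_{h-1}$.
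\item At time $b+4W_h$, compute the entry at $s$ of every call and task at this node. At level $0$, this is an exact computation on stored letters. At a positive level, it uses the options of the states within distance $2W_h$ of $s$, which are ready by time $b+3W_h$. It also uses entries of the children whose right intervals end in $[b-3W_h,b+2W_h]$, which are ready by time $b+2W_h+4W_{h-1}$.
\end{enumerate}
We discard everything computed for $s$ after time $b+7W_{h+1}$, when it has no further use. At the end of $U'$, we carry out all pending stages in order of increasing level.

At any time, each call has $\lambda^{O(1)}$ live entries, because $W_{h+1}/g_h=\lambda^{O(1)}$. The first stage enumerates $2^{O(M\log\lambda)}$ splits. All numbers are rationals with $\lambda^{O(1)}$ bits: the calls have indices $i=O(\lambda)$, and each level multiplies a common denominator by $Ap\,5^{O(\lambda)}$. So the memory, the time per letter and the number of requests per letter are all bounded by $\cS$.
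\end{proof}

\section{Algorithm for General Inputs}\label{sec:general}

\subsection{The Algorithm}

We now compute an estimate $\widehat Z(I)$ for any local cost and any interval. If $h(I)=0$, its \emph{due time} is the end of $I$. If $h(I)=h\ge1$, its due time is the end of the block of level $h-1$ that contains the last letter of $I$. Since $|I|>B_{h-1}$ in that case, these due times meet the requirements of Section~\ref{sec:two}.

\begin{algo}[Estimating all local costs]\label{alg:main}
Keep the last $B_0$ letters. For each level $h<H$, do the following.
\begin{enumerate}
\item For each nonterminal, and each pair of blocks $U$ before $U'$ of level $h$ whose indices differ by at most $M$, run an independent session. Keep its outputs for $2B_{h+1}$ letters after the end of $U'$.
\item For each block of level $h$, record $\widehat Z(K)$ for all local costs $Z$ and all $h$-aligned subintervals $K$. Keep these records for $2B_{h+1}$ letters after the end of the block.
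\end{enumerate}
When $\widehat Z(I)$ is requested, at its due time, compute it as follows.
\begin{itemize}
\item If $h(I)=0$, return $Z(I)$.
\item If $h(I)=h\ge1$, cut $I$ into at most $M+1$ cells along the blocks of level $h-1$. Consider all schemes for $Z(I)$ with $O(M)$ rule applications in which all intervals other than $I$ are $(h-1)$-aligned. Evaluate each with its atoms replaced by the stored records and session outputs, and return the minimum.
\end{itemize}
At each time, proceed by increasing $h$: first compute the requested estimates of level $h$ that are due, and then advance the sessions of level $h$.
\end{algo}

The constant in the bound $O(M)$ is the one from Lemma~\ref{lem:scheme}, with room for one more rule. Estimates of level $h$ use only sessions of levels below $h$. Sessions of level $h$ use only estimates of level at most $h$. So the definition is not circular, and the estimates given to a session are independent of its coins.

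The main theorem follows from this algorithm and Lemma~\ref{lem:final} below.

\begin{theorem}\label{thm:main}
Let $L$ be a nonempty context-free language and let $0<c<1/2$. There is a randomized one-pass algorithm that, given $n$ and a stream of at most $n$ letters, uses
\[
n^{O(\log\log\log n/\log\log n)}
\]
bits of memory and as much time per letter, and has the following guarantee. With probability at least $1-1/n$, at every time and for every suffix $x$ of the word read so far, it can report from $|x|$, within the same time bound, an integer $d$ with
\[
\dist(x,L)\le d\le\dist(x,L)+\frac{|x|}{(\log n)^c}.
\]
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main}. At any time there are $O(HM^2)$ active sessions, each using resources $\cS$ by Theorem~\ref{thm:two}. The stored outputs and records take $\lambda^{O(1)}$ bits. A request is answered by enumerating $2^{O(M\log\lambda)}$ schemes whose atoms are already stored. Hence the memory and the time per letter are $\cS$.

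Suppose that the stream ends at time $t$. The last blocks are then truncated at $t$, all pending work is done, and every suffix $x=u[I]$ is due. Report $\widehat F_{X_0}(I)$, or the minimum of this number and $|x|$ if $L$ contains the empty word. There are at most $n$ sessions, so all are successful with probability at least $1-n^{-9}$. In that case, Lemma~\ref{lem:final} shows that the answer is at least $\dist(x,L)$, and exceeds it by at most $\eta H|x|\le|x|/\lambda^c$.

To answer at an intermediate time $t$, simulate the end of the stream on a copy of the memory. This is exactly a run of the algorithm on the first $t$ letters. A union bound over $t$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:tester}
Fix $0<c<1/2$. Each of the following can be done in one pass, with memory and time per letter $n^{O(\log\log\log n/\log\log n)}$.
\begin{enumerate}
\item Streaming $(\eps_1,\eps_2)$-testing of any fixed context-free language on inputs of length $n$, whenever $\eps_2-\eps_1\ge(\log n)^{-c}$.
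\item The same test on the last $n$ letters of an unbounded stream, at any given time.
\item Estimating the Dyck edit distance, or the maximum number of paired letters in an RNA folding, within $n/(\log n)^c$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first item, accept when $d\le\eps_2n$. For the second, start a new copy of the algorithm every $n$ letters, and let each copy read $2n$ letters. For the third, Dyck languages are context-free. The maximum number of paired letters of an RNA sequence $x$ is $|x|-\dist(x,L)$, where substitutions are forbidden and $L$ is the context-free language of words with a perfect non-crossing matching of complementary letters. Indeed, one can delete the unpaired letters, and conversely each insertion or deletion leaves at most one letter of $x$ unpaired.
\end{proof}

\subsection{Final Analysis}

\begin{lemma}\label{lem:final}
If all sessions are successful, then $\widehat Z(I)$ is accurate, in the sense of~\eqref{eq:accurate}, for every local cost $Z$ and every interval $I$.
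\end{lemma}

\begin{proof}
We use induction on $h=h(I)$. The estimate is exact for $h=0$, so let $h\ge1$. By induction, all estimates of level at most $h-1$ are accurate. By Lemma~\ref{lem:robust}, the outputs of the sessions of level $h-1$ then satisfy the bounds of Theorem~\ref{thm:two}. In particular, no atom is underestimated. Every scheme is a valid inequality, so $\widehat Z(I)\ge Z(I)$.

For the upper bound, let $I^\circ$ be the largest $(h-1)$-aligned subinterval of $I$. Use (R1) to pass from $I$ to $I^\circ$, and then use the scheme for $Z(I^\circ)$ given by Lemma~\ref{lem:scheme}. In the latter scheme, round all endpoints down to multiples of $g_{h-1}$. This rounding is monotone, and it fixes the endpoints of $I^\circ$ and the cell boundaries. It therefore maps rule applications to rule applications and atoms to atoms. We obtain one of the schemes considered by the algorithm. Since costs are Lipschitz, its value is at most $Z(I)+O(Mg_{h-1})$.

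Now replace its $O(M)$ atoms by their estimates. A local atom on an interval $K$ increases by at most $\eta(h-1)|K|$. A loop atom on $(I',J')$ increases by at most
\[
\eta\,(h-\tfrac12)(|I'|+|J'|)+O(\lambda g_{h-1}).
\]
The intervals of the atoms are disjoint and lie in $I$, so
\[
\widehat Z(I)\le Z(I)+\eta\,(h-\tfrac12)|I|+O(M\lambda g_{h-1}).
\]
Finally, $|I|>B_{h-1}=\lambda^4g_{h-1}$. The last term is thus $O(\lambda^{-2}|I|)$, which is at most $\eta|I|/2$ because $\eta\ge\lambda^{-3/2}$.
\end{proof}

\end{document}
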